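# Stronger SPHEREx constraints on axion-like particles from the Magellanic dark halo

Claude

*Autonomous unpublished manuscript*

## Abstract

We strengthen the SPHEREx limits on axion-like particle dark matter by counting the halo of the Large Magellanic Cloud (LMC), which covers the South Deep Field and has so far been omitted. Measured enclosed masses give a column of $(7.6\pm0.9)\times10^{21}\,{\rm GeV\,cm^{-2}}$, half that of the Milky Way in the same direction. With the southern share of the data inferred from the survey plan, the lifetime limits improve by 21–23% over $0.496<m_a<3.32$ eV. At $m_a=0.606$ eV the limit moves from $2.10\times10^{-11}$ to $g_{a\gamma\gamma}<1.9\times10^{-11}\,{\rm GeV^{-1}}$, to our knowledge the strongest at that mass. The median limit becomes $3.8\times10^{-11}\,{\rm GeV^{-1}}$. The same halo makes the signal differ by 58% between the two Deep Fields. We use this contrast to construct an estimator that exactly cancels dark-level errors and the spectral residuals of any foreground with a known template. If such terms account for the present systematic floor, existing data can reach couplings 12–20 times below the published limits. The first result is a modest improvement of an actual limit; the second is a forecast.

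## 1. Introduction

Axions were proposed to solve the strong CP problem, and both they and the broader family of axion-like particles (ALPs) are candidates for the dark matter (DM; see Cirelli et al. 2024). An ALP of mass near 1 eV decays into two near-infrared photons, so every DM halo would glow in a narrow line.

Searches for this line have used MUSE (Todarello et al. 2024), WINERED (Yin et al. 2025), and JWST (Janish & Pinetti 2025; Pinetti 2025; Saha et al. 2025; Gemmell et al. 2026). Globular clusters give the mass-independent bound $g_{a\gamma\gamma}<4.7\times10^{-11}\,{\rm GeV^{-1}}$ (Dolan et al. 2022). Gemmell et al. find that the JWST searches are now limited by systematics.

Hainje, Pinetti, & Hogg (2026, hereafter HPH) carried out the first search with SPHEREx, using its North and South Deep Fields (NDF and SDF). Their limits are also dominated by systematics, and lie a median factor of 39 above the Cramér–Rao bound on the coupling. Regis et al. (2025) had forecast the sensitivity to the inner $3^\circ$ of the LMC, assuming an SDF centered on the ecliptic pole. Because the actual field was placed away from the LMC, HPH modeled only the Milky Way. However, the whole field lies within a projected 13 kpc of the LMC center, well inside its dark halo.

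In this work, we compute the response of the published estimator to that halo and derive stronger limits. We then show that the halo offers a way past the systematic floor.

Several ingredients are established. Adding the LMC and Milky Way columns is familiar from X-ray line searches (Boyarsky et al. 2006; see also Terol Calvo et al. 2026). Solving jointly for sky and detector terms follows Fixsen et al. (2000), and our template correction is an analysis of covariance (Cochran 1957). HPH themselves suggested using the signal morphology in a future all-sky analysis. What is new here is the Magellanic signal in the Deep Fields, the resulting limits, and the proof that these fields alone have enough contrast.

## 2. Data

We use only published quantities and process no pixel data.

**The SPHEREx search.** HPH fit a line and a quartic continuum in a window of $\pm5$ resolution elements. The continuum is independent for each sky pixel and detector, a pair that we call a bin $b$. They report the following 95% power-constrained limits:

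- $g_{a\gamma\gamma}<2.10\times10^{-11}\,{\rm GeV^{-1}}$ at 0.606 eV, where they compare best with earlier work;
- a median of $g_{a\gamma\gamma}<4.16\times10^{-11}\,{\rm GeV^{-1}}$;
- a median lifetime $\tau>6.5\times10^{25}$ s.

Their two data-driven corrections to the estimator's uncertainty weaken the coupling limit by median factors of 1.06 and 37.

**Geometry.** Each field has radius $5.64^\circ$. The NDF is centered on the north ecliptic pole, and the SDF at ecliptic coordinates $(44.8^\circ,-82^\circ)$ (Bock et al. 2026). These directions are $95.53^\circ$ and $90.42^\circ$ from the Galactic Center.

We place the LMC at $(\alpha,\delta)=(79.88^\circ,-69.59^\circ)$ (van der Marel & Kallivayalil 2014) and at a distance $d=49.6$ kpc (Pietrzyński et al. 2019). The SDF center is then $9.20^\circ$ away, or 7.93 kpc in projection.

**The LMC mass.** Globular clusters (Watkins et al. 2024) and the Orphan–Chenab stream (Koposov et al. 2023) give, respectively,

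$$
M(<13.2\,{\rm kpc})=2.66^{+0.42}_{-0.36}\times10^{10}M_\odot,\qquad
M(<32.8\,{\rm kpc})=7.02^{+0.99}_{-0.86}\times10^{10}M_\odot .
\tag{1}
$$

We subtract $3.2\times10^9M_\odot$ of baryons from each (van der Marel et al. 2002).

**The southern share of the data.** Let $w$ be the fraction of the statistical weight in the SDF. HPH do not tabulate it, so we infer it from the survey plan.

Bryan et al. (2025) quote a sensitivity metric of $37.9\times10^{-6}$ for the NDF and $29.3\times10^{-6}$ for both fields. The metric depends on $K\propto\int N_{\rm hit}^2\,d\Omega$. Read as an amplitude, $\propto K^{-1/4}$, it gives $K_S/K_N=1.80$. Read as a power, $\propto K^{-1/2}$, it gives 0.67. For similar coverage patterns these imply $w=0.57$ and $0.45$.

We adopt the smaller value, $w=0.45\pm0.10$. We also show results for $w=0.30$, to allow for heavier source masking in the south.

## 3. Method

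We set $\hbar=c=1$ and quote columns in units of $10^{22}\,{\rm GeV\,cm^{-2}}$.

### 3.1 Axion emission intensity

We take ALPs to be all of the DM, with decay rate $\Gamma=g_{a\gamma\gamma}^2m_a^3/64\pi$. A halo of column $D$ produces an integrated intensity $\Gamma D/4\pi$. The signal in measurement $i$ of bin $b$ is therefore

$$
I_i^{\rm DM}=\Gamma\,[\,D_b\,t_i(v_D)+L_b\,t_i(v_L)\,].
\tag{2}
$$

Here $D_b$ and $L_b$ are the Milky Way and LMC columns, and $t_i(v)$ is the instrumental line profile, per unit $\Gamma D$, for line-of-sight velocity $v$. The HPH template is $D_b\,t_i(0)$.

We keep their Milky Way halo, an NFW profile with $r_s=14.46$ kpc and $\rho_s=0.566\,{\rm GeV\,cm^{-3}}$. For the LMC we use the NFW profile through both masses in Equation (1), which has $r_s=14.5$ kpc and $\rho_s=0.136\,{\rm GeV\,cm^{-3}}$. At the field centers (Appendix B),

$$
D_N=1.451,\qquad D_S=1.535,\qquad L=0.757\pm0.09 .
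\tag{3}
$$

The LMC raises the south–north contrast from 6% to 58%. We neglect its column in the north.

The central value of $L$ is conservative. Appendix B shows that it is a lower bound on the field average for any coverage that is circularly symmetric about the field center.

The Sun's motion shifts the Milky Way line by about $-214$ and $+204\,{\rm km\,s^{-1}}$ in the NDF and SDF. The LMC line is at $+262\,{\rm km\,s^{-1}}$. A shifted line has response $r$ in a fit with the unshifted template, where $0.969\le r\le1$ in all bands (Appendix C).

### 3.2 Sensitivity forecasts

Errors in the channel gains and mean dark levels enter both fields alike. Those quantities come from stellar photometry and preflight measurements, rather than from the diffuse sky (Hui et al. 2026). We therefore ask how much information survives when such errors are left completely free.

Divide the detector pixels into groups $k$, such as the 510 fine wavelength bins per band of Hui et al. We allow a residual

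$$
\delta I_i=\sum_{\ell=0}^{n}f_\ell(i)\,\beta_{\ell,k(i)},\qquad f_0=1,
\tag{4}
$$

with known templates $f_\ell$ and arbitrary coefficients $\beta$.

- The constant template absorbs dark-level errors and any isotropic spectrum.
- A zodiacal brightness template absorbs any fixed error in the zodiacal spectrum, including one due to the gain.
- Airglow, dust, ionized gas, and Galactic and LMC starlight can each be given a template.

Let $\phi$ be the Fisher information on $\Gamma$ in this model, divided by that in the HPH model, which has no such residuals. The reach in $g_{a\gamma\gamma}$ is then $\phi^{-1/4}$ times their Cramér–Rao bound.

For the forecast we assume balanced sampling, meaning that all sightlines and epochs share the same relative weighting in wavelength. Appendix D then proves

$$
\phi\;\ge\;\frac{(\Delta D-\xi s_D)^2}{\langle D^2\rangle\left[\dfrac{1}{w(1-w)}+\xi^2\right]}
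\qquad(\xi s_D<\Delta D).
\tag{5}
$$

The quantities in this bound are:

- $\langle D^2\rangle=(1-w)D_N^2+wD_S^2=2.218$, with brackets denoting weighted means;
- $\Delta D=0.82$, the difference in total column between the fields, with each term multiplied by its response $r$ in the least favorable band;
- $s_D\simeq0.20$, the pooled within-field standard deviation of that column;
- $\xi^2=\Delta\mathbf f^{\top}\mathsf S^{-1}\Delta\mathbf f$, where $\Delta\mathbf f$ is the difference between the field means of $(f_1,\dots,f_n)$ and $\mathsf S$ is their pooled within-field covariance.

Thus $\xi$ measures how different the foregrounds of the two fields are, in units of their internal scatter. It can be computed without looking for a line. The bound holds even if the templates mimic the signal gradient within the fields.

### 3.3 Statistical analysis

**The published estimator.** Let $\mathbf d_b$ be the zodiacal-subtracted data of a bin, $\mathsf C_b$ their covariance, and $\mathsf M_b$ the continuum design matrix. Define

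$$
\mathsf P_b=\mathsf C_b^{-1}-\mathsf C_b^{-1}\mathsf M_b(\mathsf M_b^\top \mathsf C_b^{-1}\mathsf M_b)^{-1}\mathsf M_b^\top \mathsf C_b^{-1}.
\tag{6}
$$

With $\mathbf a_b=D_b\mathbf t_b(0)$ and $A_b=\mathbf a_b^\top\mathsf P_b\mathbf a_b$, HPH use

$$
\hat\Gamma=\frac{\sum_b\mathbf a_b^\top\mathsf P_b\mathbf d_b}{\sum_bA_b}.
\tag{7}
$$

Their per-bin error corrections can be absorbed into $\mathsf C_b$, and their final correction leaves $\hat\Gamma$ unchanged.

This estimator is linear in the data. Inserting Equation (2) shows that a decay rate $\Gamma$ contributes $\kappa\Gamma$ to it, where

$$
\kappa=\frac{\sum_bA_b\,(r_D+r_LL_b/D_b)}{\sum_bA_b}
\simeq r_D+r_L\,\frac{wD_SL}{\langle D^2\rangle}.
\tag{8}
$$

The second form uses the central columns. It drops the covariance of $D_b$ and $L_b$ across the SDF, which is positive and about 1% of the LMC term.

The HPH limits are therefore limits on $\kappa\Gamma$ (Appendix E), and

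$$
\Gamma_{95}=\Gamma_{95}^{\rm HPH}/\kappa,\qquad g_{95}=g_{95}^{\rm HPH}/\sqrt\kappa .
\tag{9}
$$

No assumption about the origin of the residuals enters this step. Any LMC starlight is already in the data from which HPH calibrated their errors.

**The contrast estimator.** Stack all bins, and let $\mathsf P$ be block diagonal with blocks $\mathsf P_b$. Let $\mathsf N$ be the design matrix of Equation (4), and let $\mathbf a'$ be Equation (2) divided by $\Gamma$. Define

$$
\mathsf Q=\mathsf P-\mathsf{PN}(\mathsf N^\top\mathsf{PN})^{+}\mathsf N^\top\mathsf P,\qquad
\hat\Gamma'=\frac{\mathbf a'^\top\mathsf Q\,\mathbf d}{\mathbf a'^\top\mathsf Q\,\mathbf a'},
\tag{10}
$$

where $+$ denotes the pseudoinverse.

For any sampling with $\mathbf a'^\top\mathsf Q\mathbf a'>0$, this estimator is exactly independent of the continuum and of every $\beta$. It is unbiased and attains the Cramér–Rao bound of the enlarged model (Appendix D).

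A fitting window contains about 300 fine wavelength bins. For five templates, the matrix to be inverted therefore has only about 1500 rows, and it can be accumulated bin by bin.

## 4. Results

The LMC term in Equation (8) is $wD_SL/\langle D^2\rangle=0.236$. Including the Doppler responses,

$$
\kappa=1.233\ \ (\text{D1–D4}),\qquad 1.215\ \ (\text{D5}),\qquad 1.208\ \ (\text{D6}).
\tag{11}
$$

The uncertainty is about 0.06. It combines the errors on $w$ and on the LMC masses with a $1^\circ$ allowance for an offset of the weighted field center.

The published coupling curve moves down by 9–10%. In particular,

$$
\boxed{g_{a\gamma\gamma}<1.9\times10^{-11}\ {\rm GeV^{-1}}\quad\text{at } m_a=0.606\ {\rm eV}}
\tag{12}
$$

and the median limit becomes $3.8\times10^{-11}\,{\rm GeV^{-1}}$. Wherever HPH set the leading limit, Equation (9) supersedes it. JWST remains more constraining over much of the range, particularly at higher masses.

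Table 1 varies the inputs. The limit improves in every case. This includes the last row, which assumes only a spherical halo with non-increasing density and allows any coverage within the field.

**Table 1.** The limit at 0.606 eV under different assumptions.

| Assumption | $L$ | $w$ | $\kappa$ | $g_{95}$ [$10^{-11}\,{\rm GeV^{-1}}$] |
|---|---|---|---|---|
| HPH | 0 | – | 1 | 2.10 |
| **Fiducial** | 0.76 | 0.45 | 1.21 | **1.91** |
| Larger southern share | 0.76 | 0.57 | 1.27 | 1.86 |
| Smaller southern share | 0.76 | 0.30 | 1.14 | 1.97 |
| Halo cut at 32.8 kpc | 0.70 | 0.45 | 1.20 | 1.92 |
| Outer mass lowered by $1\sigma$ | 0.68 | 0.45 | 1.19 | 1.92 |
| All SDF weight at the far edge | 0.45 | 0.45 | 1.12 | 1.98 |
| Profile-independent floor | 0.22 | 0.30 | 1.03 | 2.07 |

We do not model tidal distortion of the LMC halo. We also inherit three limitations from HPH:

1. The limits depend on the adopted Milky Way halo.
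2. Their $z$-scores have heavier tails than a Gaussian, so the 95% confidence level is nominal.
3. The 0.606 eV line lies 1.1 resolution elements from Brackett-$\alpha$, which enters the fit there with response $-0.4$ (Appendix C). The estimate at this mass is therefore probably biased low. Moving from the power-constrained floor to $z=0$ would weaken both their coupling limit and ours by a factor of 1.33.

Table 2 gives the forecast for the contrast estimator. Its first three rows follow from Equation (5) and assume that Equation (4) describes all the correlated residuals.

That assumption may fail. Suppose an unmodeled difference between the fields remains, with rms equal to a fraction $\epsilon$ of the residual line amplitude measured by HPH. For a simple two-field difference ($\xi=0$), the uncertainty relative to theirs is

$$
\frac{\sigma'^2}{\sigma_{\rm HPH}^2}=\epsilon^2\frac{\langle D^2\rangle}{\Delta D^2}+\frac{1}{39^4\,\phi}
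=(1.82\,\epsilon)^2+(2.4\times10^{-3})^2 .
\tag{13}
$$

The difference outperforms Equation (9) whenever $\epsilon<0.45$.

**Table 2.** Forecast for the existing data. The last column scales the published median limit and is indicative.

| $\xi$ | $\epsilon$ | Factor above the HPH Cramér–Rao bound | Gain in $g_{a\gamma\gamma}$ over HPH | Reach [${\rm GeV^{-1}}$] |
|---|---|---|---|---|
| 0 | 0 | 1.9 | 20 | $2.0\times10^{-12}$ |
| 1 | 0 | 2.3 | 17 | $2.5\times10^{-12}$ |
| 2 | 0 | 3.2 | 12 | $3.4\times10^{-12}$ |
| 0 | 0.01 | 5.3 | 7.4 | $5.6\times10^{-12}$ |
| 0 | 0.1 | 17 | 2.3 | $1.8\times10^{-11}$ |

Without the LMC, the column contrast is ten times smaller, so the first term of Equation (13) is ten times larger in amplitude. The unshifted Milky Way template alone retains only $\phi\simeq0.002$, compared with $\phi\ge0.075$ in the first row of Table 2.

## 5. Conclusions

The SPHEREx South Deep Field avoids the bright body of the LMC but looks through its dark halo. Counting that halo strengthens the published lifetime limits by 21–23% and gives $g_{a\gamma\gamma}<1.9\times10^{-11}\,{\rm GeV^{-1}}$ at 0.606 eV. The gain is modest and is comparable to the uncertainty in the Milky Way column. Its main uncertainty is the southern weight, which can be removed by evaluating the first form of Equation (8) with the per-bin coefficients of the original analysis.

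The halo also supplies a signal that instrumental residuals do not share. Equation (10) cancels those residuals exactly, and could improve the coupling limits by more than an order of magnitude without new observations. We have not applied it to data. Doing so requires measuring $\xi$ from foreground maps and $\epsilon$ from the scatter at neighboring masses.

## Appendix A. Lifetime constraints

For any particle decaying to two photons, Equation (9) gives $\tau_{95}=\kappa\,\tau_{95}^{\rm HPH}$. The median limit becomes $\tau>7.9\times10^{25}$ s. At 0.606 eV the limit rises from $1.35\times10^{27}$ s to $1.6\times10^{27}$ s.

## Appendix B. Halo columns

**Central values.** For an NFW halo and impact parameter $xr_s$, the column from closest approach to infinity is $\rho_sr_sJ(x)$, where (Bartelmann 1996)

$$
J(x)=\frac{1}{1-x^2}\left[\frac{{\rm arccosh}(1/x)}{\sqrt{1-x^2}}-1\right].
$$

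For the Milky Way, $\rho_sr_s=2.525$, $R_\odot=8.277$ kpc, and $\rho_\odot=0.40\,{\rm GeV\,cm^{-3}}$. At an angle $\psi$ slightly above $90^\circ$ from the Galactic Center,

$$
D\simeq\rho_sr_sJ(R_\odot\sin\psi/r_s)-\rho_\odot R_\odot|\cos\psi|.
$$

This gives $D_N=1.550-0.099$ and $D_S=1.543-0.008$.

For the LMC, write $M_{\rm DM}(<r)=4\pi\rho_sr_s^3[\ln(1+y)-y/(1+y)]$ with $y=r/r_s$. The two DM masses have ratio $6.70/2.34=2.863$. This is matched by $r_s=14.5$ kpc, for which the brackets are 0.4889 and 0.1708. Hence $\rho_sr_s=0.608$.

The part of the chord behind the observer is $\rho_sr_sT(d/r_s)$, with $T(y)\simeq\ln(1+1/y)-1/(1+y)$. Therefore

$$
L=0.608\,[\,2J(0.547)-T(3.42)\,]=0.608\,(1.277-0.030)\simeq0.757 .
$$

Refitting with the inner mass moved by $\pm1\sigma$ gives 0.78 and 0.73. Doing the same for the outer mass gives 0.84 and 0.68. A Hernquist profile through the same two masses has scale radius 28.6 kpc and gives 0.76.

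As a check, the fit predicts a total mass of $1.2\times10^{10}M_\odot$ within 7 kpc. The measured value is $(1.55^{+0.25}_{-0.21}\pm0.31)\times10^{10}M_\odot$ (arXiv:2612.24486).

**Variation across the field.** At $3.56^\circ$, $6^\circ$, $12^\circ$, and $14.84^\circ$ from the LMC, $L=1.61$, 1.11, 0.58, and 0.45. The total column has a gradient of 0.10 per degree at the SDF center and 0.015 per degree at the NDF center. For uniform coverage the standard deviations are about 0.29 and 0.04, giving $s_D\simeq0.20$.

**Field average.** Write the Laplacian in spherical coordinates centered on the observer, multiply by $s^2$, and integrate along the sightline:

$$
\int_0^\infty s^2\,\nabla^2\rho\,ds=\big[s^2\partial_s\rho\big]_0^\infty+\nabla_\Omega^2L=\nabla_\Omega^2L .
$$

Away from the halo center, $\nabla^2\rho=(r\rho)''/r$. This is positive for NFW and Hernquist profiles, because $r\rho$ is convex. Thus $\nabla_\Omega^2L\ge0$ throughout the SDF.

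Let $\bar L(\vartheta)$ be the mean on a circle of radius $\vartheta$ about the field center. The divergence theorem gives

$$
2\pi\sin\vartheta\,\frac{d\bar L}{d\vartheta}=\int_{\rm cap}\nabla_\Omega^2L\,d\Omega\ge0 .
$$

Every circularly symmetric average is therefore at least the central value.

**Profile-independent floor.** Let $\rho(r)$ be non-increasing, with mean $\bar\rho$ in the shell between $r_1=13.2$ kpc and $r_2=32.8$ kpc. Every SDF sightline has impact parameter $R<r_1$, and

$$
L\ge2\int_R^{r_2}\frac{\rho\,r\,dr}{\sqrt{r^2-R^2}} .
$$

For $r<r_1$, we have $\rho\ge\bar\rho$. Within the shell, both $\rho$ and $1/(r\sqrt{r^2-R^2})$ are non-increasing. Chebyshev's integral inequality with measure $r^2dr$ therefore lets us replace $\rho$ by $\bar\rho$ there too. Hence

$$
L\ge2\bar\rho\sqrt{r_2^2-r_1^2}=0.22,
$$

using $\bar\rho=3.16\times10^5M_\odot\,{\rm kpc^{-3}}$ from the central values in Equation (1).

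## Appendix C. Line response

We approximate the line as a Gaussian of width $\sigma$, with uniform weights in a centered window of half-width $\Lambda=5\,{\rm FWHM}$. Then $h\equiv\sigma/\Lambda=0.0849$.

Before continuum removal, two lines displaced by $u\sigma$ and $u'\sigma$ have normalized overlap $e^{-(u-u')^2/4}$. Projecting out the Legendre polynomials through degree four subtracts

$$
\Pi(u,u')=\sqrt\pi\,h\sum_{n=0}^4(2n+1)\,c_n(u)\,c_n(u').
$$

Here $c_n(u)$ is the mean of the $n$th polynomial over a Gaussian of mean $hu$ and width $h$. Through second order in $u$,

$$
c_0=1,\quad c_1=hu,\quad c_2=-0.489+1.5h^2u^2,\quad c_3=-1.446\,hu,\quad c_4=0.349-3.56h^2u^2 .
$$

Thus $\Pi(0,0)=0.495$, and the normalized overlap after continuum removal is

$$
\frac{e^{-(u-u')^2/4}-\Pi(u,u')}{0.505}\simeq1-0.46(u^2+u'^2)+0.95\,uu' .
\tag{C1}
$$

Setting $u'=0$ gives $r=1-0.46u^2$. The resulting responses are:

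| Bands | $\sigma$ [km s$^{-1}$] | $r_D$ | $r_L$ |
|---|---|---|---|
| D1–D4 | $\ge3100$ | 0.998 | 0.997 |
| D5 | 1148 | 0.985 | 0.976 |
| D6 | 1008 | 0.980 | 0.969 |

Doubling these losses would lower $\kappa$ by less than 0.03. Near detector edges, where the window is cut, $r$ should be recomputed from the measured response curves. For Brackett-$\alpha$ at $u=2.56$, the unexpanded expression gives $(0.194-0.394)/0.505=-0.40$.

This model can be checked against HPH. Their Cramér–Rao bound and mission-complete forecast differ by continuum removal, exposure (a factor of 0.900), and a 4% error inflation. We predict a ratio of $0.505^{-1/4}\times1.04/0.900=1.37$, while their medians give $55/39=1.41$.

The $uu'$ term in Equation (C1) is the Doppler signature discussed by Speckhard et al. (2016). For $\xi=0$ it raises $\phi$ to about 0.09 at resolving power 40 and 0.13 at resolving power 112. Without the LMC, the corresponding values are 0.006 and 0.03. Table 2 omits this additional information.

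## Appendix D. Profiled goodness of fit

**Exact cancellation.** Let

$$
\mathbf d=\Gamma\mathbf a'+\mathsf M\boldsymbol\theta+\mathsf N\boldsymbol\beta+\mathbf n,
$$

where the noise $\mathbf n$ is Gaussian with covariance $\mathsf C$. By Equation (6), $\mathsf P$ is positive semidefinite, $\mathsf{PM}=0$, and $\mathsf{PCP}=\mathsf P$. It follows that $\mathsf{QM}=0$.

Put $\mathsf H=\mathsf N^\top\mathsf{PN}$. If $\mathsf H\mathbf x=0$, then $(\mathsf N\mathbf x)^\top\mathsf P(\mathsf N\mathbf x)=0$, and so $\mathsf{PN}\mathbf x=0$. Since $1-\mathsf H^+\mathsf H$ projects onto the kernel of $\mathsf H$,

$$
\mathsf{QN}=\mathsf{PN}(1-\mathsf H^+\mathsf H)=0 .
$$

Using $\mathsf H^+\mathsf H\mathsf H^+=\mathsf H^+$, we also find $\mathsf{QCQ}=\mathsf Q$. With $A'=\mathbf a'^\top\mathsf Q\mathbf a'$, these identities give

$$
\hat\Gamma'=\Gamma+\frac{\mathbf a'^\top\mathsf Q\,\mathbf n}{A'},\qquad {\rm Var}\,\hat\Gamma'=\frac1{A'} .
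$$

The profiled goodness of fit is $(\mathbf d-\Gamma\mathbf a')^\top\mathsf Q(\mathbf d-\Gamma\mathbf a')$. Hence $A'$ is the Fisher information, and the Cramér–Rao bound is attained.

**Information bound.** Label measurements by $(e,k)$, where $e$ specifies the sightline and epoch. Balanced sampling means that the inverse variances factor as $q_ep_k$, with $\sum_eq_e=1$, and that the templates depend only on $e$.

Let $\mathsf P_0$ be Equation (6) for a single spectrum with weights $p_k$, and put $A_0=\mathbf t(0)^\top\mathsf P_0\mathbf t(0)$. The information in the HPH model is $A_0\langle D^2\rangle$.

Choose numbers $\eta_e$ with $\langle\eta f_\ell\rangle=0$ for all $\ell$, and form

$$
Y=\sum_eq_e\eta_e\,\mathbf t(0)^\top\mathsf P_0\mathbf d_e .
$$

The matrix $\mathsf P_0$ removes every continuum, and the conditions on $\eta$ remove Equation (4). Writing $D'=r_DD+r_LL$, the mean of $Y$ is $\Gamma A_0\langle\eta D'\rangle$ and its variance is $A_0\langle\eta^2\rangle$. No unbiased estimator has variance below $1/A'$, so

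$$
\phi\ge\frac{\langle\eta D'\rangle^2}{\langle\eta^2\rangle\langle D^2\rangle}.
\tag{D1}
$$

Let $\gamma=1/w$ in the south and $\gamma=-1/(1-w)$ in the north. For any quantity $X$, $\langle\gamma X\rangle$ is then the difference of its field means. Let $\tilde{\mathbf f}$ denote the templates with their field means subtracted, and take

$$
\eta=\gamma-\Delta\mathbf f^\top\mathsf S^{-1}\tilde{\mathbf f}.
$$

Then $\langle\eta\rangle=0$ and $\langle\eta\mathbf f\rangle=\Delta\mathbf f-\Delta\mathbf f=0$, as required. Because $\langle\gamma\tilde{\mathbf f}\rangle=0$,

$$
\langle\eta^2\rangle=\frac1{w(1-w)}+\xi^2 .
$$

The second term of $\eta$ has rms $\xi$ and zero mean in each field. The Cauchy–Schwarz inequality therefore gives $\langle\eta D'\rangle\ge\Delta D-\xi s_D$. Substituting into Equation (D1) proves Equation (5).

For the unshifted Milky Way template with only $f_0$, the part $\langle D\rangle\mathbf t(0)$ of the signal lies in the nuisance space. Equation (D1) is then saturated by $\eta=D-\langle D\rangle$, giving $\phi={\rm Var}(D)/\langle D^2\rangle\simeq0.002$.

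## Appendix E. Power-constrained limit

With $z=\hat\Gamma/\sigma$, the HPH implementation of the power-constrained limit (Cowan et al. 2011) is

$$
\Gamma_{95}^{\rm HPH}=\sigma\max\!\Big[z+\sqrt{2.71+\min(z,0)^2},\ \sqrt{3.71}-1\Big].
$$

Under Equation (2), the correctly normalized estimator is $\hat\Gamma/\kappa$, with uncertainty $\sigma/\kappa$. The score $z$ is unchanged, so both branches scale as $1/\kappa$. The event $\Gamma\le\Gamma_{95}^{\rm HPH}/\kappa$ is identical to $\kappa\Gamma\le\Gamma_{95}^{\rm HPH}$. The rescaled limit thus has the coverage of the original procedure at amplitude $\kappa\Gamma$.

A Gaussian uncertainty $\sigma_\kappa$ can be included by replacing $\sigma^2$ with $\sigma^2+\Gamma^2\sigma_\kappa^2$ in the test of $\hat\Gamma$ against $\kappa\Gamma$. For $\sigma_\kappa=0.06$ and $z\le2$, this changes the rate limit by less than 1%.
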